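\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

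\begin{document}

\title[A short proof of the classification of $F$-critical groups]{A short proof of the classification of exceptional\\ division components in group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is $F$-critical if it is minimal, with respect to quotients, among the groups for which $FG$ has a Wedderburn component that is a non-commutative division algebra but not a totally definite quaternion algebra. B\"achle, Caicedo and Van Gelder determined these groups and their division components for every abelian number field $F$ by working through Amitsur's list of finite subgroups of division rings. We give a short proof of their theorem which uses neither that list, nor the classification of fixed point free groups, nor strong Shoda pairs. The proof applies to every finite Galois extension $F$ of $\Q$, and it gives the parameters of the metacyclic $F$-critical groups in closed form.
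\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $F$ a number field with ring of integers $\OO_F$. Up to commensurability, the unit group of $\OO_FG$ is the product of the unit groups of orders in the Wedderburn components of $FG$. In most matrix components, central units and elementary matrices generate a subgroup of finite index. This underlies the generic constructions of units in group rings, see for instance \cite{JL}. A division algebra has no non-trivial unipotent elements, so the method is not available there. That does no harm for fields and totally definite quaternion algebras, where the central units already have finite index. The remaining division algebras have been given a name.

\begin{definition*}
A finite dimensional division algebra over $\Q$ is \emph{exceptional of type 1} if it is neither a field nor a totally definite quaternion algebra.
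\end{definition*}

Certain $2\times2$-matrix algebras are called exceptional of type 2. The groups in which they occur faithfully form a finite list, found by a separate machine computation \cite{EKV}, \cite[Section 3]{BCV}. We do not treat them, and below \emph{exceptional} always means exceptional of type 1. For recent work involving both types see \cite{CJT}.

Components of $F(G/N)$ are components of $FG$. To decide whether an exceptional component occurs it is therefore enough to know the groups which have one while their proper quotients do not. These are the $F$-critical groups. Caicedo and del R\'io \cite{CdR} solved the analogous problem over $\Q$ for the two types taken together. B\"achle, Caicedo and Van Gelder then classified the $F$-critical groups, with their exceptional components, for all abelian number fields \cite[Theorem 4.12]{BCV}. Both papers start from Amitsur's classification of the finite subgroups of division rings \cite{Amitsur}, \cite[Section 2.1]{SW}, which in turn builds on Zassenhaus' work on solvable and non-solvable fixed point free groups \cite{Zassenhaus}. They then examine Amitsur's families one by one, using strong Shoda pairs and explicit Wedderburn decompositions.

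In this paper we prove the theorem of B\"achle, Caicedo and Van Gelder directly, cf.\ Theorem~\ref{main}. There are three steps. First, if a group spans an exceptional division algebra and contains $Q_8$, then a comparison of two Brauer classes shows that any two of its elements of order $4$ commute or anticommute. Hence $Q_8$ is a normal Sylow subgroup, cf.\ Proposition~\ref{normal}. Because of this, no binary octahedral or non-solvable group ever has to be considered. Second, in a critical group a proper subgroup which is also a quotient spans a field or a totally definite quaternion algebra. This leaves only groups $Q_8\rtimes C_n$ and $C_p\rtimes C_n$. Third, for $C_p\rtimes C_n$ one computation in a finite field shows that, apart from one case over real fields, $F$, $p$ and the order of the action determine $n$, cf.\ Theorem~\ref{explicit}. Besides standard facts on finite groups, number fields and central simple algebras, we only use the theorem of Benard and Schacher on roots of unity in character fields.

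Several ingredients have a history. The study of metacyclic subgroups through the local indices of a cyclic algebra goes back to Amitsur. We use it in the form of \cite[Lemma 2.3]{CdR} and \cite[Lemma 3.1]{Janusz75}, and include the short proofs. The use of Hurwitz units in Lemma~\ref{hurwitz} is classical, compare \cite{Amitsur,SW}. The second step appears for metacyclic groups in the proof of \cite[Theorem 4.11]{BCV}. For division algebras over $2$-adic fields, statements parallel to the first step are known \cite{Hewett}, \cite[Section 1.3]{Bujard}. For $F=\Q$, closed formulas like those of the third step occur in \cite[Theorem 1.1]{CdR}. What we add is the direct global argument of Proposition~\ref{normal}, the resulting independence from the classification theorems, and the closed formulas over general $F$.

\section{Preliminaries}

All groups are finite, and $F$ is a number field which is Galois over $\Q$. A field of this kind is totally real or totally imaginary, and we simply call it \emph{real} or \emph{imaginary}. If $K\subseteq L$ are two such fields and $p$ is a prime number, then $e_p(L/K)$ and $f_p(L/K)$ are the ramification index and the residue degree at the primes above $p$. We write $v_p$ for the $p$-adic valuation, $o_m(r)$ for the multiplicative order of $r$ modulo $m$, $\zeta_m$ for a primitive $m$-th root of unity, and
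\[
 [t]_d=\prod_{q\mid d,\ q\text{ prime}}q^{v_q(t)},\qquad \HH(K)=\quat{-1,-1}{K}.
\]
The symbols $\GEN{a}_m\rtimes_k\GEN{b}_n$ and $C_m\rtimes_kC_n$ denote a semidirect product of cyclic groups of orders $m$ and $n$ in which the kernel of the action has order $k$.

From group theory we need the Schur--Zassenhaus theorem and the following two facts.

\begin{theorem}[{\cite[5.3.6 and 10.1.10]{Robinson}}]\label{groups}
\leavevmode
\begin{enumerate}
\item A $p$-group without non-cyclic abelian subgroups is cyclic or generalized quaternion.
\item A group whose Sylow subgroups are all cyclic has the form $\GEN{a}_m\rtimes\GEN{b}_n$, where $b^{-1}ab=a^r$, $m$ is odd and $\gcd(m,n(r-1))=1$.
\end{enumerate}
\end{theorem}

A Wedderburn component of $FG$ is \emph{faithful} if $G$ maps injectively into it. Every component of $FG$ is a faithful component for some quotient of $G$. Let $D$ be a division $F$-algebra and $H$ a finite subgroup of $D^\times$. The $F$-span $F[H]$ of $H$ is a finite dimensional domain, so it is a division algebra and a faithful component of $FH$. It has center $F(\chi)$ and degree $\chi(1)$ for an irreducible complex character $\chi$ of $H$. Thus its center is Galois over $\Q$ and its degree divides $|H|$. Commuting elements of $D$ lie in a field, so abelian subgroups of $H$ are cyclic and $-1$ is the only involution of $D^\times$. By Theorem~\ref{groups}, either $H$ contains $Q_8$ or all its Sylow subgroups are cyclic.

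\begin{theorem}[Benard--Schacher \cite{BS}, see also \cite{Janusz72}]\label{BS}
If an irreducible complex character $\chi$ of a finite group has Schur index $m$ over $\Q$, then $\zeta_m\in\Q(\chi)$.
\end{theorem}

The Schur index over $F$ divides the one over $\Q$. Hence the center of a division component of $FG$ of degree $d$ contains $\zeta_d$.

For a cyclic extension $L/K$ of degree $d$ with group $\GEN{\sigma}$ and $\alpha\in K^\times$, the cyclic algebra $(L/K,\sigma,\alpha)$ is $\bigoplus_{i=0}^{d-1}Lu^i$, with $uxu^{-1}=\sigma(x)$ for $x\in L$ and $u^d=\alpha$. It is central simple over $K$. For example, let $a,b\in D^\times$, where $a$ has order $m>2$, $b^2=-1$ and $b^{-1}ab=a^{-1}$, and let $K$ be a central subfield of $D$. Then conjugation by $b$ induces an automorphism $\sigma$ of order $2$ of $K(a)$, and the algebra generated by $a$ and $b$ over $K$ is
\begin{equation}\label{dicyclic}
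 K[a,b]\cong\bigl(K(a)/K(a+a^{-1}),\sigma,-1\bigr)\cong\quat{-1,(\zeta_m-\zeta_m^{-1})^2}{K(\zeta_m+\zeta_m^{-1})}.
\end{equation}
It is totally definite if $K$ is a totally real number field.

We use the following standard facts on a central simple algebra $A$ over a number field $K$, see \cite[Chapters 12--15, 17 and 18]{Pierce} or \cite[Sections 7 and 29--32]{Reiner}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{cent} If $B\subseteq A$ is central simple over $K$, then $A\cong B\otimes_KC$, where $C$ is the centralizer of $B$. If $K\subseteq E\subseteq A$ is a field, then its centralizer is central simple over $E$, has degree $\deg A/[E:K]$ and is Brauer equivalent to $E\otimes_KA$.
\item\label{hasse} The order of the Brauer class of $A$ divides $\deg A$. The Schur index of $A$ is the least common multiple of its local indices.
\item\label{ham} If $K$ is totally imaginary, then $\HH(K)$ has local index $2$ at the primes $\pp\mid2$ for which $[K_\pp:\Q_2]$ is odd, and local index $1$ elsewhere.
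\item\label{norm} The local index of $(L/K,\sigma,\alpha)$ at a prime $\pp$ is the order of $\alpha$ in $K_\pp^\times$ modulo the norms from $L_\PP^\times$, where $\PP$ lies above $\pp$.
\end{enumerate}

\begin{lemma}\label{tame}
Let $A=(L/K,\sigma,\zeta_k)$. The Schur index of $A$ divides $k$. Let $\pp$ be a finite prime of $K$ with residue field $\kappa$, whose ramification index $e$ in $L$ is prime to the characteristic of $\kappa$. Then the local index of $A$ at $\pp$ is the order of $\zeta_k$ in $\kappa^\times/(\kappa^\times)^e$. In particular it is $1$ if $\pp$ is unramified.
\end{lemma}

\begin{proof}
The first claim follows from \ref{hasse} and \ref{norm}. For the second we show that a unit of $K_\pp$ is a norm from $L_\PP$ exactly when its residue is an $e$-th power. On residues of units, the norm induces the $e$-th power of the norm of the residue fields, which gives one direction. Conversely, by Hensel's lemma a unit whose residue is an $e$-th power equals $v^e$ for a unit $v$. Now $v$ is the norm of an element $y$ of the maximal unramified subextension, and the norm of $y$ from $L_\PP$ is $v^e$.
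\end{proof}

\section{Group algebras with exceptional components of type 1}

\begin{definition}[\cite{BCV}]
A group $G$ is \emph{$F$-critical} if $FG$ has an exceptional component and $F\overline G$ has none for any proper quotient $\overline G$ of $G$.
\end{definition}

Equivalently, $G$ has a faithful exceptional component over $F$ and no proper quotient of $G$ has one. Every exceptional component $D$ of a critical group $G$ is faithful, so we may write $G\le D^\times$ and $D=F[G]$.

\begin{lemma}\label{retract}
Let $G$ be $F$-critical with exceptional component $F[G]$, and let $H$ be a proper subgroup of $G$ which is isomorphic to a quotient of $G$. Then $F[H]$ is a field or a totally definite quaternion algebra. If $|H|$ is odd, then $H$ is cyclic.
\end{lemma}

\begin{proof}
The division algebra $F[H]$ is a component of $FH$, so it is not exceptional. Its degree divides $|H|$, so it is a field when $|H|$ is odd.
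\end{proof}

We begin with the groups containing $Q_8$. The next proposition is the key step, and it does not require $G$ to be critical.

\begin{proposition}\label{normal}
Let $D=F[G]$ be an exceptional division algebra and let $Q\le G$ be isomorphic to $Q_8$. Then $Q$ is a normal Sylow $2$-subgroup of $G$.
\end{proposition}

\begin{proof}
Let $K$ be the center of $D$. We have $Q=\GEN{i,j}$ with $i^2=j^2=-1$ and $ij=-ji$. So $K[Q]\cong\HH(K)$, and $D\cong\HH(K)\otimes_KC$ by \ref{cent}. As $\HH(K)$ is a division algebra, $\zeta_4\notin K$. By Theorem~\ref{BS}, $4\nmid\deg D$, so $C$ has odd degree. If $K$ were real, the same theorem would give $\deg D=2$, and $D=\HH(K)$ would be totally definite. Thus $K$ is imaginary.

We claim that any two non-commuting elements $x,y\in G$ of order $4$ anticommute. Put $z=xy$. Since $x^2=y^2=-1$, we have $x^{-1}zx=yx=z^{-1}\ne z$. By \eqref{dicyclic},
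\[
 B=K[z,x]\cong(E(z)/E,\sigma,-1),\qquad\text{where } E=K(z+z^{-1}).
\]
By \ref{cent}, the centralizer of $E$ in $D$ has the form $B\otimes_EC'$, and it is Brauer equivalent to $E\otimes_KD\cong\HH(E)\otimes_E(E\otimes_KC)$. Its degree is not divisible by $4$, so $C'$ has odd degree. The difference of the Brauer classes of $B$ and $\HH(E)$ is therefore annihilated both by $2$ and by an odd number. Hence
\[
 B\cong\HH(E).
\]
Now $B$ is a division algebra and $E$ is totally imaginary. By \ref{hasse} and \ref{ham}, $B$ has local index $2$ at some prime $\pp\mid2$, and $[E_\pp:\Q_2]$ is odd.

Suppose that a power $\xi$ of $z$ has odd prime order. Since $x$ inverts $\xi$, we get $\xi\notin E$. Then $E(z)=E(\xi)$ is unramified at $\pp$, which contradicts Lemma~\ref{tame}. Suppose that a power $\xi$ of $z$ has order $8$. Then $\xi+\xi^{-1}$ is a square root of $2$ in $E$, which is impossible as $[E_\pp:\Q_2]$ is odd. So $z$ has order $4$, and $yx=z^{-1}=-xy$. This proves the claim.

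By the claim, an element of $G$ of order $4$ commutes with one of $i$, $j$ and $ij$, and so equals it up to sign. Hence $Q$ is the subgroup generated by all elements of order $4$, and it is normal. A Sylow $2$-subgroup containing $Q$ is generalized quaternion. It is thus generated by elements of order $4$, and equals $Q$.
\end{proof}

Recall that $Q_8$ and the sixteen elements $(\pm1\pm i\pm j\pm ij)/2$ of $\HH(\Q)$ form a group isomorphic to $\SL(2,3)$, the group of Hurwitz units. By conjugation, its eight elements of order $3$ induce the eight elements of order $3$ of $\Aut(Q_8)\cong S_4$.

\begin{lemma}\label{hurwitz}
Let $F[G]$ be a division algebra, where $G=Q\rtimes\GEN{g}$, $Q\cong Q_8$ and $g$ has odd order. Then $G=T\times C_m$ with $T\cong Q_8$ or $T\cong\SL(2,3)$ and $\gcd(m,6)=1$, and $F[G]\cong\HH(F(\zeta_m))$.
\end{lemma}

\begin{proof}
Choose a Hurwitz unit $w\in\Q[Q]\cong\HH(\Q)$ with $w^3=1$ which acts on $Q$ as $g$ does. Then $z=w^{-1}g$ commutes with $Q$, hence with $w$, hence with $g$. So $z$ is central in $F[G]$, and its order $m$ is odd. If $3$ divided $m$, then $z^{m/3}$ and a Hurwitz unit of order $3$ would generate a non-cyclic abelian group. Thus $\gcd(m,6)=1$ and $\GEN{g}=\GEN{w}\times\GEN{z}$. It follows that $G=\GEN{Q,w}\times\GEN{z}$ and $F[G]=F(z)[Q]$.
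\end{proof}

\begin{proposition}\label{quaternion}
The $F$-critical groups containing $Q_8$ are the groups $T\times C_m$ such that $T\in\{Q_8,\SL(2,3)\}$, the numbers $e_2(F(\zeta_m)/\Q)$ and $f_2(F(\zeta_m)/\Q)$ are odd, and either $F$ is imaginary and $m=1$, or $F$ is real and $m>3$ is prime. Their exceptional components are isomorphic to $\HH(F(\zeta_m))$.
\end{proposition}

\begin{proof}
Let $G\ge Q_8$ be critical with exceptional component $D$. By Proposition~\ref{normal} and the Schur--Zassenhaus theorem, $G=Q_8\rtimes H$ with $|H|$ odd, and $H$ is cyclic by Lemma~\ref{retract}. So $G=T\times C_m$ and $D\cong\HH(F(\zeta_m))$ as in Lemma~\ref{hurwitz}. As $D$ is not totally definite, $F(\zeta_m)$ is imaginary, and \ref{hasse} and \ref{ham} give the two parity conditions. If $m'$ is a proper divisor of $m$, then $T\times C_{m'}$ spans $\HH(F(\zeta_{m'}))$, which is totally definite by Lemma~\ref{retract}. This forces $F$ to be real and $m'=1$. So $F$ and $m$ are as stated.

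Conversely, under these conditions $\HH(F(\zeta_m))$ is exceptional by \ref{ham}, and it is spanned by a copy of $T\times C_m$. A proper quotient of $T$ is abelian or isomorphic to $A_4$, and $A_4$ does not embed in a division algebra because it contains $C_2\times C_2$. Since $|T|$ and $m$ are coprime, the only proper quotient of $T\times C_m$ left to consider is $T$, when $m>1$. By Lemma~\ref{hurwitz} its faithful division components are isomorphic to $\HH(F)$, which is totally definite because $F$ is then real.
\end{proof}

We turn to the groups with cyclic Sylow subgroups.

\begin{notation}\label{not}
Fix an odd prime $p$ and an integer $r$ prime to $p$ with $d=o_p(r)>1$. Let $\eta=\zeta_p+\zeta_p^r+\dots+\zeta_p^{r^{d-1}}$; this period generates the subfield of index $d$ in $\Q(\zeta_p)$. For a positive integer $k$ prime to $p$ put
\[
 G_k=\GEN{a}_p\rtimes_k\GEN{b}_{dk}\ \text{ with }b^{-1}ab=a^r,\qquad L_k=F(\zeta_{pk}),\qquad K_k=F(\zeta_k,\eta).
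\]
The degree $[L_k:K_k]$ divides $d$. When it equals $d$, the Galois group is generated by $\sigma\colon\zeta_p\mapsto\zeta_p^r$ and we define
\[
 A_k=(L_k/K_k,\sigma,\zeta_k).
\]
Every automorphism of $L_k$ commutes with $\sigma$, so up to ring isomorphism $A_k$ does not depend on the choice of $\zeta_k$.

For any $k$, let $e=e_p(L_k/K_k)$ and $f=f_p(K_k/\Q)$, and let $\kappa$ be the residue field of $K_k$ at a prime above $p$. We denote by $m_{p,k}$ the order of $\zeta_k$ in $\kappa^\times/(\kappa^\times)^e$. As $\kappa^\times$ is cyclic of order $p^f-1$,
\[
 m_{p,k}=\min\left\{l\ge1\ :\ \frac{k}{\gcd(k,l)}\ \text{ divides }\ \frac{p^f-1}{\gcd(p^f-1,e)}\right\}.
\]
We call $k$ \emph{admissible} if $m_{p,k}=d$. Let $S$ be the set of admissible numbers, from which we remove $2$ if $F$ is real.
\end{notation}

Note that $m_{p,k}$ divides $k$ and $e$, and that $e$ divides $[L_k:K_k]$. So if $k$ is admissible, then $d\mid k$ and $A_k$ is defined. Since $\sigma$ fixes $F$, we then also have
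\begin{equation}\label{intersection}
 F\cap\Q(\zeta_p)\subseteq\Q(\eta).
\end{equation}

\begin{proposition}\label{cyclic}
\leavevmode
\begin{enumerate}
\item If $D$ is a faithful division component of $FG_k$, then $A_k$ is defined and $D\cong A_k$. If the center of $D$ is real, then $F$ is real and $k=d=2$.
\item The group $G_k$ is $F$-critical if and only if $k$ is a minimal element of $S$ with respect to divisibility.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Identify the subfield $F(a,b^d)$ of $D$ with $L_k$, so that $a=\zeta_p$ and $b^{-d}=\zeta_k$ for suitable primitive roots. Conjugation by $u=b^{-1}$ induces $\sigma$ on it. So $A_k$ is defined and maps onto $D$, and this map is an isomorphism because $A_k$ is simple. If $K_k$ is real, then $F$ is real and $k\le2$. Also $d\mid k$ by Lemma~\ref{tame}, so $k=d=2$.

(2) We first show that $FG_k$ has a faithful exceptional component if and only if $k\in S$. Such a component is $A_k$, and by \eqref{dicyclic} we are not in the case where $F$ is real and $k=d=2$. So $K_k$ is imaginary, by (1). The extension $L_k/K_k$ is tamely ramified above $p$ and unramified at the other finite primes. By \ref{hasse} and Lemma~\ref{tame}, the Schur index $d$ of $A_k$ equals $m_{p,k}$. Thus $k$ is admissible. As $k=2$ forces $d=2$, it follows that $k\in S$.

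Conversely, let $k\in S$. Then $A_k$ has degree $d$ and a local index equal to $d$, so it is a division algebra. Its center contains $F(\zeta_k)$, which is imaginary, so it is exceptional. It is spanned over $F$ by $\GEN{\zeta_p,u^{-1}}\cong G_k$.

Finally, a normal subgroup of $G_k$ which does not contain $a$ centralizes $a$, and hence lies in $\GEN{b^d}$. So the non-abelian quotients of $G_k$ are the groups $G_h$ with $h\mid k$, and (2) follows.
\end{proof}

\begin{proposition}\label{Zgroups}
An $F$-critical group whose Sylow subgroups are all cyclic is isomorphic to $G_k$ for some $p$, $r$ and $k$.
\end{proposition}

\begin{proof}
Write the group as $G=\GEN{a}_m\rtimes\GEN{b}_n$ according to Theorem~\ref{groups}, and let $F[G]$ be an exceptional component. As $G$ is not abelian, $m$ has a prime divisor $p$. It is odd and does not divide $r-1$, so the subgroup $H=\GEN{a^{m/p},b}\cong G/\GEN{a^p}$ is one of the groups $G_k$. Suppose that $H\ne G$. Then $F[H]$ is totally definite by Lemma~\ref{retract}, so $F$ is real and $n=4$ by Proposition~\ref{cyclic}(1). Hence $b^2=-1$ is central and $m\mid r^2-1$. Since $\gcd(m,r-1)=1$, the element $b$ inverts $a$. By \eqref{dicyclic}, $F[G]$ is totally definite, a contradiction.
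\end{proof}

It remains to find the minimal elements of $S$.

\begin{theorem}\label{explicit}
Let $N=p^{f_p(F(\zeta_p)/\Q)}$. The group $G_k$ is $F$-critical if and only if $d$ divides $e_p(F(\zeta_p)/F)$ and one of the following holds:
\begin{enumerate}
\item $k=[N-1]_d$, and $k\ne2$ if $F$ is real;
\item $F$ is real, $d=2$, $N\equiv-1\bmod4$, and either $k=[p^2-1]_2$, or $k=2q$ for an odd prime $q\ne p$ with $o_q(p)$ odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $e_0=e_p(F(\zeta_p)/F)$. Adjoining $\zeta_k$ is unramified above $p$. So the inertia group of $L_k/F(\zeta_k)$ above $p$ restricts to the subgroup of order $e_0$ of the cyclic group $\Gal(\Q(\zeta_p)/\Q)$, and $e_p(L_k/K_k)=\gcd(d,e_0)$. Thus no $k$ is admissible unless $d\mid e_0$. If $d\mid e_0$, then $L_k/K_k$ is totally ramified of degree $d$ above $p$. In this case $\kappa$ is also the residue field of $L_k$, which has $N^{o_k(N)}$ elements. The element $\zeta_k$ generates $\kappa^\times$ modulo $d$-th powers exactly when $|\kappa^\times|/k$ is prime to $d$. Therefore
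\begin{equation}\label{criterion}
 k\text{ is admissible}\iff d\mid e_0\ \text{ and }\ [k]_d=[N^{o_k(N)}-1]_d.
\end{equation}

Assume $d\mid e_0$ and let $k_0=[N-1]_d$. By \eqref{criterion}, $k_0$ is admissible and divides every admissible number. So it is the only minimal element of $S$, unless $F$ is real and $k_0=2$.

Suppose that $F$ is real and $k_0=2$. As $d\mid k_0$, the latter means that $d=2$ and $N\equiv-1\bmod4$. Then $N$ is an odd power of $p$. Let $k\in S$. If $o_k(N)$ is even, then by \eqref{criterion} $k$ is a multiple of $[N^2-1]_2=[p^2-1]_2$. If $o_k(N)$ is odd, then $[k]_2=2$ and $k\neq2$. So $k$ is a multiple of $2q$ for an odd prime $q$ with $o_q(N)$ odd, that is, with $o_q(p)$ odd. Hence every element of $S$ is a multiple of a number listed in (2). These numbers lie in $S$ by \eqref{criterion}, and none of them divides another. So they are the minimal elements of $S$. Now apply Proposition~\ref{cyclic}(2).
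\end{proof}

Propositions~\ref{quaternion}, \ref{cyclic} and \ref{Zgroups} and Theorem~\ref{explicit} determine all $F$-critical groups and their exceptional components. We now put the result in the form given, for abelian $F$, in \cite[Theorem 4.12]{BCV}.

\begin{theorem}\label{main}
Let $F$ be a number field which is Galois over $\Q$. A group $G$ is $F$-critical, with an exceptional component isomorphic to $D$, if and only if one of the following holds. Here $p$ and $q$ denote distinct odd primes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G\in\{Q_8,\SL(2,3)\}$ and $D\cong\HH(F)$. The field $F$ is imaginary, and $e_2(F/\Q)$ and $f_2(F/\Q)$ are odd.
\item $G=T\times C_p$ with $T\in\{Q_8,\SL(2,3)\}$ and $p\nmid|T|$, and $D\cong\HH(F(\zeta_p))$. The field $F$ is real, and $o_p(2)$, $e_2(F(\zeta_p)/\Q)$ and $f_2(F(\zeta_p)/\Q)$ are odd.
\item $G=C_p\rtimes_2C_4$ with $p\equiv-1\bmod4$, and $D\cong\quat{-1,(\zeta_p-\zeta_p^{-1})^2}{F(\zeta_p+\zeta_p^{-1})}$. The field $F$ is imaginary, $F\cap\Q(\zeta_p)\subseteq\Q(\zeta_p+\zeta_p^{-1})$, and $e_p(F/\Q)$ and $f_p(F/\Q)$ are odd.
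\item $G=C_q\times(C_p\rtimes_2C_4)$ with $p\equiv-1\bmod4$, and $D\cong\quat{-1,(\zeta_p-\zeta_p^{-1})^2}{F(\zeta_q,\zeta_p+\zeta_p^{-1})}$. The field $F$ is real, and $o_q(p)$, $e_p(F(\zeta_q)/\Q)$ and $f_p(F(\zeta_q)/\Q)$ are odd.
\item In Notation~\ref{not}, $G=G_k$ and $D\cong(K_k(\zeta_p)/K_k,\sigma,\zeta_k)$, of Schur index $d$. The numbers $k$, $d$ and $n=dk$ have the same prime divisors, $n\ge8$, $F\cap\Q(\zeta_p)\subseteq\Q(\eta)$ and $m_{p,k}=d$. Moreover one of the following holds, where $c$ is the odd part of $[p-1]_n$ and $h$ runs over the proper divisors of $k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p\equiv1\bmod4$ or $n$ is odd; $[p-1]_n\mid k$; and $m_{p,h}<d$ whenever $[p-1]_n\mid h$.
\item $p\equiv-1\bmod4$, $v_2(k)=1$, $v_2(n)=2$ and $c\mid k$; and $m_{p,h}<d$ whenever $v_2(h)=1$ and $c\mid h$.
\item $p\equiv-1\bmod4$, $v_2(k)>v_2(p+1)$, $v_2(n)=v_2(k)+1$ and $c\mid k$; and $m_{p,h}<d$ whenever $v_2(h)>v_2(p+1)$, and also whenever $h\ne2$, $v_2(h)=1$ and $c\mid h$.
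\end{enumerate}
In \textup{(i)} and \textup{(iii)} it is further required that $m_{p,2}=1$ if $d=2$ and $F$ is imaginary.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $o_p(2)$ divides $f_2(F(\zeta_p)/\Q)$ and $o_3(2)=2$, cases (a) and (b) restate Proposition~\ref{quaternion}. By Propositions~\ref{cyclic} and \ref{Zgroups}, the other critical groups are the groups $G_k$ of Theorem~\ref{explicit}, and their exceptional components are isomorphic to $A_k$. They satisfy \eqref{intersection}. We have to match them with (c), (d) and (e).

First we observe that
\begin{equation}\label{two}
 \left.\begin{array}{c}e_p(F(\zeta_p)/F)\text{ is even and}\\ N\equiv-1\bmod4\end{array}\right\}
 \iff
 \left\{\begin{array}{c}p\equiv-1\bmod4\text{ and}\\ e_p(F/\Q),\ f_p(F/\Q)\text{ are odd.}\end{array}\right.
\end{equation}
Indeed, both sides imply $p\equiv-1\bmod4$, and then $F(\zeta_p)$ has odd degree over $F(\sqrt{-p})$. So $e_p(F(\zeta_p)/F)$ is even exactly when $F(\sqrt{-p})/F$ ramifies above $p$, that is, when $e_p(F/\Q)$ is odd. In that case $f_p(F(\zeta_p)/F)$ is odd, so $N\equiv-1\bmod4$ exactly when $f_p(F/\Q)$ is odd.

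By \eqref{two} and \eqref{dicyclic}, the case $k=2$ of Theorem~\ref{explicit}(1) is (c). In the same way, the case $k=2q$ of Theorem~\ref{explicit}(2) is (d). Here we use $G_{2q}\cong C_q\times G_2$, formula \eqref{dicyclic} over $F(\zeta_q)$, and the equalities $e_p(F(\zeta_q)/\Q)=e_p(F/\Q)$ and $f_p(F(\zeta_q)/\Q)=\lcm(f_p(F/\Q),o_q(p))$.

In the other cases of Theorem~\ref{explicit}, $k$ is admissible, $k\ne2$, and $k$ has the same prime divisors as $d$. The same holds in (e), since for a multiple $k$ of $d$ the conditions $k\ne2$ and $dk\ge8$ are equivalent. It remains to show that such a $k$ is minimal in $S$ if and only if one of (i)--(iii) holds.

By \eqref{criterion}, an admissible divisor $h$ of $k$ equals $[p^s-1]_n$ for some $s\ge1$. Hence $[p-1]_n\mid h$. If $p\equiv-1\bmod4$ and $d$ is even, then moreover $v_2(d)=1$, and $v_2(h)=1$ or $v_2(h)>v_2(p+1)$ according as $s$ is odd or even. For $h=k$ this shows that the conditions on $p$, $k$ and $n$ hold in exactly one of (i)--(iii). The rest of that item requires certain proper divisors of $k$ to be non-admissible, and by what we just saw every admissible proper divisor $h\ne2$ would be among them. Finally, $2$ can be admissible only if $d=2$ and $p\equiv-1\bmod4$. Then $k>2$ is a power of $2$, so we are in (iii), where $2$ is required to be non-admissible precisely when $F$ is imaginary. Thus the item holds if and only if no proper divisor of $k$ lies in $S$.
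\end{proof}

\begin{remark}
In \cite[Theorem 4.12]{BCV} it is understood that $D$ is exceptional. The number $m_{p,k}$ is called $m_p$ there, and for $h\mid k$ the field $K_h$ is defined as $K_k\cap L_h$. For admissible $k$ this agrees with our $K_h$, since both are the fixed field of $\sigma$ in $L_h$.
\end{remark}

\section{Examples}

For $F=\Q$ we have $e_p(F(\zeta_p)/F)=p-1$ and $N=p$. Proposition~\ref{quaternion} and Theorem~\ref{explicit} give the following list.

\begin{corollary}
The $\Q$-critical groups are the following, where $p$ and $q$ are distinct odd primes:
\begin{enumerate}
\item $Q_8\times C_p$ and $\SL(2,3)\times C_p$, with $o_p(2)$ odd;
\item $C_p\rtimes_kC_{dk}$, with $1<d\mid p-1$ and $k=[p-1]_d\ne2$;
\item $C_p\rtimes_kC_{2k}$, with $p\equiv-1\bmod4$ and $k=[p^2-1]_2$;
\item $C_q\times(C_p\rtimes_2C_4)$, with $p\equiv-1\bmod4$ and $o_q(p)$ odd.
\end{enumerate}
\end{corollary}

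Thirteen of these groups have order at most $200$. Their orders are $56,168,184$ in (1), $40,63,80,104,117$ in (2), $48,176$ in (3), and $84,132,156$ in (4).

For $F=\Q(\zeta_7)$ we have $e_2(F/\Q)=1$ and $f_2(F/\Q)=3$, so $Q_8$ and $\SL(2,3)$ are critical. The other critical groups are $C_p\rtimes_kC_{dk}$ with $p\ne7$, $1<d\mid p-1$ and $k=[p^{o_7(p)}-1]_d$. Up to order $200$ the triples $(p,d,k)$ are
\[
 (3,2,8),\quad(5,2,8),\quad(5,4,8),\quad(11,2,2),\quad(13,3,3),\quad(23,2,2),\quad(43,2,2).
\]
Both lists agree with the tables computed by machine in \cite[Section 5]{BCV}.

\end{document}
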